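\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\LL}{\mathbb L}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[The vanishing viscosity rate for all times]{Hyperbolic Aubry sets and the optimal vanishing viscosity rate for all times}
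\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vanishing viscosity, Hamilton--Jacobi equations, cell problem, Aubry set}

\begin{document}

\begin{abstract}
Let $H$ be a smooth, uniformly convex Hamiltonian of quadratic growth on the torus $\T^n$. Anantharaman, Iturriaga, Padilla and S\'anchez-Morgado identified the vanishing viscosity limit of the cell problem when the Aubry set is a finite union of hyperbolic closed orbits, exactly one of which minimizes a certain average. We prove that this convergence has rate $O(\ep|\log\ep|)$. When there is only one orbit, as happens for an open and dense set of potentials in the $C^2$ topology, we obtain the same rate for the Cauchy problem, uniformly for $t\in[0,\infty)$. Both rates are optimal.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\T^n=\R^n/\Z^n$. We work with a Hamiltonian $H\in C^\infty(\T^n\times\R^n)$ that has the following two properties, for some constants $0<\lambda\le\Lambda$.
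\begin{enumerate}
\item[1)] \textbf{Uniform convexity.} $\lambda I\le H_{pp}\le\Lambda I$.
\item[2)] \textbf{Quadratic growth.} $|H_{xp}|\le\Lambda(1+|p|)$ and $|H_{xx}|\le\Lambda(1+|p|^2)$.
\end{enumerate}
Given a Lipschitz function $u_0$ and $\ep>0$, let $u^\ep$ solve
\begin{equation}\label{cauchy}
u^\ep_t+H(x,Du^\ep)=\ep\Delta u^\ep\quad\text{in }\T^n\times(0,\infty),\qquad u^\ep(\cdot,0)=u_0,
\end{equation}
and let $u$ be the viscosity solution for $\ep=0$. There is exactly one constant $c_\ep$ for which the \emph{cell problem}
\begin{equation}\label{cell}
H(x,Dv^\ep)=c_\ep+\ep\Delta v^\ep\quad\text{in }\T^n
\end{equation}
is solvable. Its solutions differ by constants, and $u^\ep+c_\ep t$ tends to one of them as $t\to\infty$. Likewise, by Fathi's theorem \cite{Fa98}, $u+c_Ht$ tends to a viscosity solution $u_\infty$ of
\begin{equation}\label{crit}
H(x,Dv)=c_H\quad\text{in }\T^n,
\end{equation}
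where $c_H$ is Ma\~n\'e's critical value.

The size of $u^\ep-u$ is well understood on bounded time intervals. The classical bound is $O(\sqrt\ep)$ \cite{CL}. Qian, Sprekeler, Tran and Yu \cite{QSTY} found the rate $\ep|\log\ep|$ for the quadratic Hamiltonian in dimension one. Chaintron and Daudin \cite{CD} and Cirant and Goffi \cite{CG} proved this rate for uniformly convex Hamiltonians in all dimensions, and it is optimal. The constants in these results grow with the time horizon. Similarly, the estimates of Wang and Zhang \cite{WZ} for the equation with discount $\delta$ contain a term $\ep/\delta$. Thus these bounds give no information about \eqref{cell}.

For \eqref{cell}, convergence itself is delicate, since \eqref{crit} may have many solutions. The problem was studied by Jauslin, Kreiss and Moser \cite{JKM} and by Bessi \cite{Bessi}, and examples of Liu, Tran and Yu show that the limit need not exist (see the account in \cite{MNT}). The main positive result uses the following hypothesis.
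\begin{enumerate}
\item[(A1)] The Aubry set of $H$ is the union of $m<\infty$ orbits, and each is a hyperbolic equilibrium or a periodic orbit that is hyperbolic in its energy level.
\end{enumerate}
Let $\cA_1,\dots,\cA_m\subset\T^n$ be the projections of these orbits, choose $x_i\in\cA_i$, and let $h$ be the Peierls barrier. The function $h(x_i,\cdot)$ is smooth near $\cA_i$. Let $\mu_i$ be the time average of its Laplacian along the $i$-th orbit. The second hypothesis, which is empty for $m=1$, is
\begin{enumerate}
\item[(A2)] $\mu_1<\mu_i$ for $2\le i\le m$.
\end{enumerate}
We always normalize $v^\ep(x_1)=0$. Under (A1) and (A2), Anantharaman, Iturriaga, Padilla and S\'anchez-Morgado \cite{AIPS} proved that
\begin{equation}\label{aips}
v^\ep\to h(x_1,\cdot)\quad\text{uniformly},\qquad c_\ep=c_H-\ep\mu_1+o(\ep).
\end{equation}
Their proof is by compactness and gives no rate. Versions with an additional vanishing discount were recently obtained in \cite{MNT,IS26}.

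\begin{question}
How fast is the convergence in \eqref{aips}? Once the ergodic constants are accounted for, does the optimal finite-horizon rate for \eqref{cauchy} remain valid for all times?
\end{question}

Our first two theorems give the answers. Here $\|\cdot\|$ is the supremum norm on $\T^n$.

\begin{theorem}\label{T1}
Assume {\rm(A1)} and {\rm(A2)}. There are $C,\ep_0>0$ such that, for $0<\ep\le\ep_0$,
\[
\|v^\ep-h(x_1,\cdot)\|\le C\ep|\log\ep|,\qquad |c_\ep-c_H+\ep\mu_1|\le C\ep^2|\log\ep|.
\]
\end{theorem}

\begin{theorem}\label{T2}
Assume {\rm(A1)} with $m=1$. For every Lipschitz $u_0$ there are $C,\ep_0>0$ such that, for $0<\ep\le\ep_0$,
\[
\sup_{t\ge0}\big\|(u^\ep(\cdot,t)+c_\ep t)-(u(\cdot,t)+c_Ht)\big\|\le C\ep|\log\ep|.
\]
\end{theorem}

\begin{remark}
Du, Su and Thieullen \cite[Theorem 1.1]{DST} proved that the potentials $V$ for which $H+V$ satisfies (A1) with $m=1$ form an open and dense subset of $C^2(\T^n)$. Both theorems apply to $H+V$ for every smooth $V$ in this set.
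\end{remark}

\begin{remark}
Under (A1), the condition $m=1$ is necessary in Theorem \ref{T2}, even for convergence without a rate. If $m\ge2$, then $h(x_1,\cdot)$ and $h(x_2,\cdot)$ are solutions of \eqref{crit} whose difference is not constant. If the convergence were uniform in time for both of these data, then letting $t\to\infty$ would show that $v^\ep$ tends to each of them modulo constants.
\end{remark}

The logarithm cannot be dropped from either estimate for the solutions.

\begin{theorem}\label{T3}
\leavevmode
\begin{enumerate}
\item[\rm(i)] For every $H$ as in Theorem \ref{T2}, there are a Lipschitz datum $u_0$ and $C>0$ such that, for small $\ep$, the supremum in that theorem is at least $\frac n\Lambda\ep|\log\ep|-C\ep$.
\item[\rm(ii)] There are a Hamiltonian on $\T^1$ satisfying {\rm(A1)} and {\rm(A2)} and a constant $C>0$ such that $\|v^\ep-h(x_1,\cdot)\|\ge\frac34\ep|\log\ep|-C\ep$ for small $\ep$.
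\end{enumerate}
\end{theorem}

The proofs rest on the comparison principle and on the critical subsolution of Chen and Zhu \cite{CZ}, whose strictness is quadratic in the distance to the Aubry set. This strictness implies that a nearly minimizing curve spends a bounded time at each dyadic distance from that set. An error of size $\ep$ per unit time, made outside the $\sqrt\ep$-neighborhood of the Aubry set, therefore adds up to only $\ep|\log\ep|$.

A periodic orbit causes a further difficulty in Theorem \ref{T2}. The inviscid solution then approaches its limit only at rate $1/t$, while the finite-horizon error grows like $\ep t$. Balancing the two gives $\sqrt\ep$. To do better, we follow the solutions up to time $1/\ep$. We show that near the orbit $Du$ is a function of $x$ and $u_t$, up to an exponentially small error. The remaining shocks can then be smoothed by averaging in time, an operation that preserves subsolutions of an autonomous convex equation.

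We mention two related lines of work. For mechanical Hamiltonians, \eqref{cell} is the ground state equation of a Schr\"odinger operator, and the theory of nondegenerate wells \cite{HS} provides finer asymptotics. That approach uses linearity and self-adjointness, and periodic orbits do not occur. For the vanishing discount problem with hyperbolic Aubry sets, sharp rates were obtained by Ni \cite{Ni}.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{S2} collects background material. Section \ref{S3} turns inviscid subsolutions into viscous ones. Section \ref{S4} contains the estimates for the inviscid problem. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S5}, and Theorem \ref{T3} in Section \ref{S6}.

\section{Preliminaries}\label{S2}

From now on (A1) holds, and we subtract a constant from $H$ so that $c_H=0$. We write
\[
\cA=\bigcup_i\cA_i,\qquad d_i=\operatorname{dist}(\cdot,\cA_i),\qquad d=\min_id_i,\qquad \ell=\ep|\log\ep|.
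\]
The parameter $\ep$ is small. Constants $C$ do not depend on $\ep$, $x$ or $t$.

\subsection{Weak KAM theory}
Let $L(x,q)$ be the Legendre transform of $H$, and let $h_t(y,x)$ be the least $L$-action of a curve from $y$ to $x$ of duration $t$. Then
\[
u(x,t)=\min_y\{u_0(y)+h_t(y,x)\},\qquad h=\liminf_{t\to\infty}h_t.
\]
We use the following standard facts \cite{CS,Fa}.
\begin{itemize}
\item The function $u$ is bounded and Lipschitz. For $t>0$ it is locally semiconcave in $(x,t)$, and $D^2u\le C(1+1/t)I$. Its minimizers are projections of Hamiltonian orbits and have bounded speed. Where $u$ is differentiable, $Du$ is the final momentum of the minimizer.
\item For continuous $P$, a function $w$ is Lipschitz with $H(x,Dw)\le-P(x)$ a.e. if and only if its increment along every curve is at most $\int(L-P)$. This class is closed under finite maxima and minima.
\item The function $h(x_i,\cdot)$ equals $\inf_{t>0}h_t(x_i,\cdot)$ and solves \eqref{crit}. If $m=1$, every solution of \eqref{crit} differs from it by a constant.
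\end{itemize}

Parts (a) and (b) below are \cite[Theorems 1.4 and 1.1]{CZ}; part (a) refines a theorem of Bernard \cite{Be}. Part (c) is from \cite{IS09}.

\begin{theorem}\label{known}
Under {\rm(A1)}, the following hold.
\begin{enumerate}
\item[\rm(a)] There are $f\in C^3(\T^n)$ and $\kappa>0$ with $H(x,Df)\le-\kappa d^2$ on $\T^n$.
\item[\rm(b)] $\|u(\cdot,t)-u_\infty\|\le C/t$ for large $t$.
\item[\rm(c)] If all the orbits are equilibria, then $\|u(\cdot,t)-u_\infty\|$ decays exponentially.
\end{enumerate}
\end{theorem}

Fix such an $f$ with $f(x_1)=0$. The Aubry set lies in the graph of $Df$. Hence
\[
\LL(x,q):=L(x,q)-Df(x)\cdot q\ \ge\ \kappa d(x)^2
\]
vanishes along its orbits. Let $S_i(x)$ be the infimum of $\int\LL$ over curves of any duration from $\cA_i$ to $x$. Then $h(x_i,\cdot)=S_i+f-f(x_i)$. We put
\[
v:=h(x_1,\cdot)=f+S_1 .
\]

\subsection{Unstable manifolds}\label{S22}
Near $\cA_i$, the local unstable manifold of the $i$-th orbit is the graph of a smooth closed one-form \cite{CI,Be}. This form agrees with $Df$ on $\cA_i$, so it equals $D\phi_i$ for a smooth function $\phi_i$ with $\phi_i=f$ on $\cA_i$ and $H(x,D\phi_i)=0$. Set
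\[
X_i=H_p(x,D\phi_i),\qquad \psi_i=\phi_i-f.
\]
Backward orbits of $X_i$ approach $\cA_i$ exponentially fast. Near $\cA_i$ we have
\begin{equation}\label{lyap}
X_i\cdot D\psi_i\ge\kappa d^2,\qquad |D\psi_i|\le Cd,\qquad C^{-1}d^2\le\psi_i\le Cd^2 .
\end{equation}
The first inequality is convexity. Integrating it along backward orbits gives the lower bound on $\psi_i$. The other two hold because $\psi_i$ and $D\psi_i$ vanish on $\cA_i$.

Take $r>0$ so small that the sets $\{\psi_i\le2r\}$ are disjoint compact neighborhoods of the $\cA_i$ on which \eqref{lyap} holds, and put $U_i=\{\psi_i<r\}$. On $\{\psi_i\le2r\}$ we have $\LL(x,q)\ge D\psi_i\cdot q$, with equality for $q=X_i$. In particular, a curve from $\cA_i$ that leaves this set has action at least $2r$. Comparing with backward orbits of $X_i$, we get
\begin{equation}\label{Sloc}
S_i=\psi_i\ \text{ on }\{\psi_i\le2r\},\qquad S_i\ge2r\ \text{ elsewhere}.
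\end{equation}
Thus $\mu_i$ is the time average of $\Delta\phi_i$ along the orbit. We may decrease $r$ in the rest of this subsection; after that it stays fixed.

\begin{lemma}\label{transport}
There is $\chi\in C^\infty(\T^n)$ with $X_i\cdot D\chi=\Delta\phi_i-\mu_i$ on $\overline{U_i}$ for every $i$.
\end{lemma}

\begin{proof}
It suffices to solve the equation near each $\cA_i$. At an equilibrium, integrate $\Delta\phi_i-\mu_i$ along backward orbits of $X_i$. The result is smooth, since all derivatives of the backward flow decay exponentially.

Near a hyperbolic repelling cycle of period $T$ of a smooth vector field $Y$, the asymptotic phase is a smooth map $\Theta$ into $\R/T\Z$ with $Y\cdot D\Theta=1$ \cite{Gu,HPS}. Let $\Theta$ and $\Theta'$ be the phases of $X_i$ and $X_i/(\Delta\phi_i+A)$, where $A$ is a large constant. Their periods are $T$ and $(\mu_i+A)T$. Hence $\chi=\Theta'-(\mu_i+A)\Theta$ is single-valued, and it solves the equation.
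\end{proof}

Suppose now that $m=1$ and the orbit is periodic. It continues to a smooth family of hyperbolic periodic orbits of energy $E$, for $|E|\le E_0$. Their local unstable manifolds are Lagrangian and depend smoothly on $E$ \cite{HPS}. Over a fixed compact neighborhood $U_0$ of $\cA$, they are therefore graphs of closed one-forms $F(\cdot,E)$, where $F$ is smooth and
\[
H(x,F(x,E))=E,\qquad F(\cdot,0)=D\phi_1 .
\]
Let $\varphi^E_\sigma$ be the flow of $X^E=H_p(x,F(x,E))$. For small $E_0$, there are $\nu>0$ and an open neighborhood $\cO\subset\{|H|<E_0\}$ of the Aubry set in $\T^n\times\R^n$ with two properties.
\begin{enumerate}
\item[(U1)] If $x$ is in the projection of $\cO$, $|E|\le E_0$ and $\sigma\le0$, then $\varphi^E_\sigma(x)\in U_0$ and $|D\varphi^E_\sigma(x)|\le C$.
\item[(U2)] If an orbit $(\xi,p)$ of energy $E$ stays in $\cO$ during $[a,b]$, then $|p(b)-F(\xi(b),E)|\le Ce^{-\nu(b-a)}$.
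\end{enumerate}
Both are standard consequences of hyperbolicity. For (U1), the backward return map of $X^E$ is a contraction, so the derivatives of the successive return times are summable. For (U2), the Hamiltonian return map contracts the distance to the unstable manifold in adapted coordinates. We take $r$ so small that the graph of $D\phi_1$ over $\overline{U_1}$ lies in $\cO$.

\subsection{The viscous equation}
Define
\[
\cN[w]=w_t+H(x,Dw)-\ep\Delta w .
\]
This operator is convex in $w$. We use the comparison principle in the following form. If $\cN[Z]\le g(t)$ on a time interval, then the maximum of $Z-u^\ep$ increases over that interval by at most $\int g$. The symmetric statement holds if $\cN[Z]\ge-g(t)$. As $u^\ep$ is smooth for $t>0$, these inequalities may be taken in the viscosity sense. The next bounds are well known.

\begin{lemma}\label{apriori}
We have $|c_\ep|\le C\ep$ and $H(x,Dv^\ep)\le C\ep$.
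\end{lemma}

\begin{proof}
At a minimum of $v^\ep-f$ we get $c_\ep\le H(x,Df)-\ep\Delta f\le C\ep$. Let $k\ge0$ be the maximum of $v^\ep_{ee}(x)$ over points $x$ and unit vectors $e$. Differentiating \eqref{cell} twice at the maximum gives
\[
\lambda|Dv^\ep_e|^2\le2\Lambda(1+|Dv^\ep|)|Dv^\ep_e|+\Lambda(1+|Dv^\ep|^2),
\]
so $k^2\le C(1+|Dv^\ep|^2)$ there. By \eqref{cell} and coercivity, $|Dv^\ep|^2\le C(1+k)$. Hence $k\le C$ and $H(x,Dv^\ep)\le c_\ep+C\ep$. No subsolution exists below the critical value, so $c_\ep+C\ep\ge0$.
\end{proof}

\section{Regularization of Subsolutions}\label{S3}

Mollifying a subsolution of a convex equation is a classical device. Uniform convexity improves Jensen's inequality by the variance of the gradient, and the same variance controls the Laplacian of the mollified function. We need this with separate, variable scales in space and time.

Fix an even probability density $\rho$, supported in the unit ball of $\R^n\times\R$, that is the square of a smooth function. Then $\int|\nabla\rho|^2/\rho<\infty$. For a bounded function $g$ and $\eta,\tau>0$, put
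\[
\av g=\int g(x-\eta y,t-\tau\sigma)\,\rho(y,\sigma)\,dy\,d\sigma,\qquad \Var(g)=\av{|g-\av g|^2}.
\]
These are functions of $(x,t,\eta,\tau)$. Derivatives of the kernel have integral zero, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{ker}
\eta|D\av g|+\eta|\partial_\eta\av g|+\tau|\partial_t\av g|\le C\Var(g)^{1/2}.
\end{equation}
For a Lipschitz function $w$ we write $\hat w=\av w$ and $V=\Var(Dw)$. Derivatives of $\hat w$ in $x$ and $t$ are taken at fixed $\eta,\tau$.

\begin{lemma}\label{moll}
Let $w$ be Lipschitz. Assume either that $w_t+H(x,Dw)=0$ a.e. and $P=0$, or that $w$ is independent of $t$ and $H(x,Dw)\le-P(x)$ a.e. Let $\eta=\eta(x,t)$ and $\tau=\tau(t)>0$ be smooth, with $\ep\le\eta\le1$ and $|D\eta|+|\Delta\eta|\le1$. Put
\[
W(x,t)=\hat w(x,t,\eta(x,t),\tau(t)),\qquad \cR=\eta^2+\eta_t^2+\dot\tau^2+|D\eta|^2 .
\]
Then
\begin{align}
\cN[W]&\le-\av P-\tfrac\lambda4V-\ep\Delta\hat w+C\cR,\label{fine}\\
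\cN[W]&\le-\av P+C(\cR+\ep^2/\eta^2),\label{crude}
\end{align}
where $C$ depends only on $H$, $\rho$ and the Lipschitz constant of $w$.
\end{lemma}

\begin{proof}
Let $\bar p=\av{Dw}$ and $x'=x-\eta y$, and average the inequality
\[
H(x',Dw)\ge H(x',\bar p)+H_p(x',\bar p)\cdot(Dw-\bar p)+\tfrac\lambda2|Dw-\bar p|^2 .
\]
Since $\rho$ is even, the first term on the right averages to $H(x,\bar p)+O(\eta^2)$. The second averages to $O(\eta\sqrt V)$. Therefore
\[
\hat w_t+H(x,D\hat w)\le-\av P-\tfrac\lambda2V+C\eta\sqrt V+C\eta^2 .
\]
Under either hypothesis,
\begin{equation}\label{vart}
\Var(w_t)\le C(V+\eta^2).
\end{equation}
Next, $\partial_\eta\hat w=-\av{y\cdot(Dw-\bar p)}$ and $\partial_\tau\hat w=-\av{\sigma(w_t-\av{w_t})}$. Using \eqref{ker} and its analogue for the kernel $y\rho$, we find
\[
|\partial_\eta\hat w|+\eta\big(|D^2\hat w|+|D\partial_\eta\hat w|+|\partial_\eta^2\hat w|\big)\le C\sqrt V,
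\qquad|\partial_\tau\hat w|\le C(\sqrt V+\eta).
\]
By the chain rule and $\ep\le\eta$,
\[
|W_t-\hat w_t|+|DW-D\hat w|+\ep|\Delta W-\Delta\hat w|\le C\sqrt{\cR}\,(\sqrt V+\eta).
\]
Young's inequality gives \eqref{fine}. Since $\ep|\Delta\hat w|\le C\ep\sqrt V/\eta$, it also gives \eqref{crude}.
\end{proof}

Below, $\eta$ and $\tau$ are continuous and piecewise smooth in time, and we apply the lemma on each piece. The first application is the finite-horizon rate of \cite{CD,CG}. We include a proof because we need Lipschitz data and linear growth in $t$.

\begin{proposition}\label{finite}
For all $t\ge0$, $\ \|u^\ep(\cdot,t)-u(\cdot,t)\|\le C(\ep t+\ell)$.
\end{proposition}

\begin{proof}
The mollification of $u_0$ at scale $\ep$ satisfies $|\cN|\le C$. So both solutions are within $C\ep$ of $u_0$ up to time $\ep$. Let $t>\ep$. By semiconcavity, $\cN[u]\ge-C\ep(1+1/s)$ at time $s$ in the viscosity sense. Comparison on $[\ep,t]$ gives the upper bound for $u^\ep-u$.

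For the lower bound, apply \eqref{crude} to $w=u$ on $[\ep,t]$, with
\[
\tau=\ep,\qquad\eta(s)^2=\ep\min\{s,\,1,\,t+\ep-s\}.
\]
As $|\dot\eta|\le\ep/\eta$, we get $\cN[W]\le C\ep\big(1+s^{-1}+(t+\ep-s)^{-1}\big)$. The integral of the right side is at most $C(\ep t+\ell)$. At both ends of the interval $\eta=\ep$, so $|W-u|\le C\ep$ there. Comparison finishes the proof.
\end{proof}

\section{Estimates for the Inviscid Problem}\label{S4}

\subsection{Nearly minimizing curves of logarithmic duration}
We use the connecting curves of \cite[Lemma 4.2]{CZ}:
\begin{enumerate}
\item[(C)] For every $\delta>0$, any two points of $\{d_i\le\delta\}$ are joined by a curve of duration at most $C$ with $\int\LL\le C\delta^2$.
\end{enumerate}
To see this, let $\gamma$ parametrize $\cA_i$ as an orbit, and let $\gamma(a)$ be nearest to the starting point $x$. Follow $\gamma(a+s)+(1-s)(x-\gamma(a))$ for $0\le s\le1$, continue along $\gamma$ for at most one period, and leave it in the symmetric way. The bound holds because $\LL$ is $C^2$, nonnegative, and zero along the orbit. It follows from (C) that, for $\delta\ge0$,
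\begin{equation}\label{flat}
H(x,Dw)\le\delta\ \text{ a.e.}\quad\Longrightarrow\quad|(w-f)(x)-(w-f)(x_i)|\le C(\delta+d_i(x)^2).
\end{equation}

For continuous $P$ with $0\le P\le\kappa d^2/2$, define $S_i^P$ in the same way as $S_i$, with $\LL-P$ in place of $\LL$. Then $S_i^P\ge0$, and $f+S_i^P$ is a subsolution of $H\le-P$.

\begin{lemma}\label{short}
For every $x$ and $i$ there is a curve from $\cA_i$ to $x$, of duration at most $C|\log\ep|$, with $\int(\LL-P)\le S_i^P(x)+C\ep$. The constant does not depend on $P$. Consequently,
\begin{equation}\label{SP}
S_i-C(\ep+|\log\ep|\max P)\le S_i^P\le S_i .
\end{equation}
\end{lemma}

\begin{proof}
Take a curve $\xi$ whose $(\LL-P)$-action is within $\ep$ of $S_i^P(x)$. Fix $j$ and $\delta\ge\sqrt\ep$. The part of $\xi$ between its first and last visits to $\{d_j\le\delta\}$ can be replaced by a curve from (C), so its action is at most $C\delta^2+\ep\le C'\delta^2$. Since $\LL-P\ge\kappa d^2/2$, the time that $\xi$ spends in $\{d>\delta/2,\ d_j\le\delta\}$ is bounded by a constant. Summing over $j$ and over $\delta=2^k\sqrt\ep$, we see that $\xi$ spends time at most $C|\log\ep|$ in $\{d>\sqrt\ep\}$.

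We shorten the rest as in \cite[Proposition 5.3]{CZ}. At the first time that $\xi$ lies in some $\{d_j\le\sqrt\ep\}$, replace everything up to its last visit to that set by a curve from (C). Repeat with the remaining part of $\xi$ and the remaining indices. There are at most $m$ replacements, and each adds at most $C\ep$ to the action. The new curve has the required properties. Using it as a competitor for $S_i(x)$ gives \eqref{SP}.
\end{proof}

\subsection{A strict subsolution close to $v$}

\begin{proposition}\label{strict}
Fix $\theta\in(0,\frac12]$ and $K,R\ge1$, and let $P=\min\{K\ep,\theta\kappa d^2\}$. For small $\ep$ there is a Lipschitz function $w$ such that
\begin{enumerate}
\item[\rm(i)] $H(x,Dw)\le-P$ a.e.;
\item[\rm(ii)] $\|w-v\|\le C\ell$, where $C$ may depend on $\theta,K,R$;
\item[\rm(iii)] $w=\phi_j-\theta\psi_j+a_j$ on $\{d_j\le R\sqrt\ep\}$ for every $j$, with constants $a_j$ and $a_1=0$.
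\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: one orbit.} Choose $N$ with $\psi_i\le N\ep$ on $\{d_i\le R\sqrt\ep\}$ for all $i$. Define
\[
G_i=\begin{cases}\max\{(1-\theta)\psi_i,\ S_i^P-N\ep\}&\text{in }U_i,\\ S_i^P-N\ep&\text{outside }U_i.\end{cases}
\]
Near $\partial U_i$, \eqref{Sloc} and \eqref{SP} give $S_i^P-N\ep\ge\psi_i-C\ell>(1-\theta)\psi_i$. So $G_i$ is Lipschitz. The function $f+(1-\theta)\psi_i=\theta f+(1-\theta)\phi_i$ satisfies $H\le-\theta\kappa d^2$ by convexity. Hence $f+G_i$ satisfies (i). Moreover,
\[
S_i-C\ell\le G_i\le S_i\ \text{ on }\T^n,\qquad G_i=(1-\theta)\psi_i\ \text{ on }\{d_i\le R\sqrt\ep\}.
\]

\textbf{Step 2: all orbits.} By \eqref{flat}, $S_i$ takes a constant value $S_{ij}$ on $\cA_j$, and $|S_i-S_{ij}|\le Cd_j^2$. We have $S_{ij}\ge r$ for $i\ne j$ by \eqref{Sloc}, and $S_1\le S_{1i}+S_i$ by concatenation. For a large constant $N'$, set
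\[
a_i=(1-N'\ell)S_{1i},\qquad w=f+\min_i(a_i+G_i).
\]
Then (i) holds. So does (ii), because $\min_i(S_{1i}+S_i)=S_1$. Finally, $a_j\le a_i+(1-N'\ell)S_{ij}$. Thus, on $\{d_j\le R\sqrt\ep\}$ and for $i\ne j$,
\[
a_i+G_i\ge a_i+S_{ij}-C\ell\ge a_j+(N'r-C)\ell ,
\]
with $C$ independent of $N'$. For large $N'$ this exceeds $a_j+G_j$, which proves (iii).
\end{proof}

\subsection{Large-time structure near a periodic orbit}
In this subsection $m=1$ and the orbit is periodic. We drop the index from $U_1$, $\phi_1$, $X_1$ and $\mu_1$.

\begin{proposition}\label{structure}
For all sufficiently large $t$ and all $x\in U$, the following hold.
\begin{enumerate}
\item[\rm(i)] If $u$ is differentiable at $(x,t)$, then
\[
|u_t|\le C/t,\qquad|Du-F(x,-u_t)|\le Ce^{-\nu t/4}.
\]
In particular, $|Du-D\phi|\le C/t$.
\item[\rm(ii)] The function $u(\cdot,t)$ is touched from above at $x$ by a smooth function whose Hessian at $x$ is at most $D^2\phi(x)+(C/t)I$.
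\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi:[0,t]\to\T^n$ be a minimizer for $u(x,t)$, with momentum $p$ and energy $E$.

\smallskip
\textbf{Step 1: $(\xi,p)$ stays in $\cO$ during $[t/4,t]$.} Otherwise there are such minimizers $\xi_k$, with $t_k\to\infty$, whose lifts lie outside $\cO$ at times $s_k\in[t_k/4,t_k]$. Along a subsequence, $t_k-s_k\to a\in[0,\infty]$, and the lifts of $\xi_k(s_k+\cdot)$ converge to an orbit $(\xi_*,p_*)$ with $(\xi_*(0),p_*(0))\notin\cO$. Since $u(\cdot,s)$ tends to $v$ plus a constant, $\xi_*$ is calibrated by $v$ up to time $a$. On that interval,
\[
\frac{d}{ds}S_1(\xi_*)=\LL(\xi_*,\dot\xi_*)\ge\kappa d(\xi_*)^2\ge C^{-1}S_1(\xi_*),
\]
where we used $S_1\le Cd^2$. If $a=\infty$, the boundedness of $S_1$ forces $S_1(\xi_*(0))=0$. If $a<\infty$, then $S_1(\xi_*(0))\le S_1(\xi_*(a))\le r$. In both cases $\xi_*(0)\in\overline U$ by \eqref{Sloc}. Near that point $v=\phi$, so calibration gives $p_*(0)=D\phi(\xi_*(0))$. This point of phase space lies in $\cO$, a contradiction.

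By (U2), it follows that
\begin{equation}\label{close}
|p-F(\xi,E)|+|\dot\xi-X^E(\xi)|\le Ce^{-\nu t/4}\quad\text{on }[t/2,t].
\end{equation}

\textbf{Step 2: the energy.} Reparametrize $\xi$ linearly so that its duration becomes $t+\tau$, where $|\tau|\le1$. With $\alpha=\tau/t$, the new action is $\int_0^t(1+\alpha)L(\xi,\dot\xi/(1+\alpha))$. Taylor's formula in $\alpha$ gives
\[
u(x,t+\tau)\le u(x,t)-E\tau+C\tau^2/t .
\]
Taking $\tau=\pm1$ and using Theorem \ref{known}(b), we get $|E|\le C/t$. At a point of differentiability, the same inequality gives $u_t=-E$. Together with \eqref{close}, this proves (i).

\smallskip
\textbf{Step 3: the Hessian.} For $s\in[t/2,t]$, put $\bar\xi(s)=\varphi^E_{s-t}(x)$ and $J(s)=D\varphi^E_{s-t}(x)$. Integrate the derivative of $s'\mapsto\varphi^E_{s-s'}(\xi(s'))$ over $[s,t]$. By (U1) and \eqref{close},
\begin{equation}\label{shadow}
|\xi-\bar\xi|+|\dot\xi-\dot{\bar\xi}|\le Cte^{-\nu t/4},\qquad|J|+|\dot J|\le C .
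\end{equation}
The function $L_E(z,q)=L(z,q)-F(z,E)\cdot q+E$ is nonnegative and vanishes for $q=X^E(z)$. At such a point its Hessian is the quadratic form
\[
(z',q')\longmapsto L_{qq}\,(q'-DX^Ez')\cdot(q'-DX^Ez').
\]
Let $\vartheta(s)=2s/t-1$. For small $y\in\R^n$, replace $\xi$ on $[t/2,t]$ by $\xi+\vartheta Jy$, and let $A(y)$ be the $L_E$-action of this piece. The new curve ends at $x+y$. Since $F(\cdot,E)$ is closed, it has a primitive $\Phi$ near $x$, and
\[
u(x+y,t)\le u(x,t)+\Phi(x+y)-\Phi(x)+A(y)-A(0).
\]
In the formula for $D^2A(0)$, replace $(\xi,\dot\xi)$ by $(\bar\xi,\dot{\bar\xi})$. By \eqref{shadow}, the error is $O(t^2e^{-\nu t/4})$. Since $\dot J=DX^E(\bar\xi)J$, we obtain
\[
D^2A(0)=\int_{t/2}^t\dot\vartheta^2\,J^{T}L_{qq}J\,ds+O(t^2e^{-\nu t/4})=O(1/t).
\]
Also $D^2\Phi(x)=D_xF(x,E)=D^2\phi(x)+O(1/t)$ by Step 2. This proves (ii).
\end{proof}

\section{Vanishing Viscosity Estimates}\label{S5}

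\subsection{Proof of Theorem \ref{T1}}
\leavevmode

\noindent\textbf{Step 1: the upper bound for $v^\ep$.} By Lemma \ref{apriori} and \eqref{flat},
\begin{equation}\label{near1}
|v^\ep-f|\le C(\ep+d_1^2).
\end{equation}
Along any curve, the increment of $v^\ep-f$ is at most $\int(\LL+C\ep)$. Apply this to the curve of Lemma \ref{short} with $P=0$ and $i=1$. We get
\begin{equation}\label{up1}
v^\ep\le v+C\ell .
\end{equation}

\noindent\textbf{Step 2: the lower bound for $c_\ep$.} On $\overline{U_1}$, let $Z_\pm=\phi_1+\ep\chi\pm\delta\psi_1$, where $\ep\le\delta\ll1$. Taylor's formula, Lemma \ref{transport} and \eqref{lyap} give
\[
\cN[Z_\pm]=-\ep\mu_1\pm\delta X_1\cdot D\psi_1+O(\delta^2d^2+\ep\delta).
\]
By \eqref{lyap} again,
\begin{equation}\label{Zpm}
\cN[Z_+]\ge-\ep\mu_1-C\ep\delta,\qquad\cN[Z_-]\le-\ep\mu_1+C\ep\delta .
\end{equation}
Take $\delta$ to be a large multiple of $\ell$. By \eqref{up1}, $v^\ep-Z_+\le C\ell-\delta r$ on $\partial U_1$, while $v^\ep-Z_+\ge-C\ep$ at $x_1$. So $v^\ep-Z_+$ has an interior maximum, and there $c_\ep\ge\cN[Z_+]$. Hence
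\begin{equation}\label{clow}
c_\ep\ge-\ep\mu_1-C\ep\ell .
\end{equation}

\noindent\textbf{Step 3: a lower bound at scale $\sqrt\ep$.} Let $\theta$ be small and $K$ large, to be chosen, and put $R_0=1+(K/(\theta\kappa))^{1/2}$. Take $w$ from Proposition \ref{strict} with $R=R_0+1$. Since $H(x,Dw)\le0$, its Lipschitz constant depends only on $H$. Write $w_\eta$ for its regularization at scale $\eta$, and set
\[
\eta_0=\theta\sqrt\ep,\qquad Z=w_{\eta_0}+\ep\chi .
\]
In the next two estimates, $C$ is independent of $\theta$ and $K$, provided $\ep$ is small in terms of them.

Where $d\ge R_0\sqrt\ep$, we have $\av P=K\ep$. So \eqref{crude} gives
\[
\cN[Z]\le(-K+C\theta^{-2})\,\ep .
\]
Where $d_j\le R_0\sqrt\ep$, only the $C^3$ function $\phi_j-\theta\psi_j+a_j$ is being averaged. There
\[
Dw_{\eta_0}=Dw+O(\theta^2\ep),\qquad\Delta w_{\eta_0}=\Delta\phi_j+O(\theta),\qquad H_p(x,Dw)=X_j+O(\theta).
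\]
Since $H(x,Dw)\le0$, Lemma \ref{transport} gives
\[
\cN[Z]\le(-\mu_j+C\theta)\,\ep .
\]

By (A2) and \eqref{clow}, we can fix first $\theta$ and then $K$ so that $\cN[Z]<c_\ep$ outside $\{d_1\le R_0\sqrt\ep\}$ for all small $\ep$. At a minimum of $v^\ep-Z$ we have $c_\ep\le\cN[Z]$, so the minimum is attained in that set. There $v^\ep-f$ and $Z-f$ are both $O(\ep)$, by \eqref{near1} and because $a_1=0$. We conclude that
\begin{equation}\label{low0}
v^\ep\ge w_{\eta_0}-C\ep\quad\text{on }\T^n .
\end{equation}

\noindent\textbf{Step 4: passage to scale $\ep$.} For $0\le t\le\theta^2-\ep$, let $W(\cdot,t)=w_{\eta(t)}$ with $\eta(t)^2=\ep(\theta^2-t)$. By \eqref{crude}, $\cN[W]\le C\ep/(\theta^2-t)$, and the integral of this bound is at most $C\ell$. Compare $W$ with the solution $v^\ep-c_\ep t$, starting from \eqref{low0}. At the final time $\eta=\ep$, so
\[
v^\ep\ge w_\ep-C\ell\ge v-C'\ell .
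\]
With \eqref{up1}, this proves the first estimate of the theorem.

This lower bound also shows that $v^\ep-Z_-$ has an interior minimum in $U_1$ when $\delta$ is a large multiple of $\ell$. Then \eqref{Zpm} gives $c_\ep\le-\ep\mu_1+C\ep\ell$, which completes the proof.\qed

\subsection{Estimates up to time $1/\ep$}
Let $m=1$ and let the orbit be periodic. We again drop the index. Put $t_0=16\nu^{-1}|\log\ep|$. For small $\ep$, Proposition \ref{structure} applies at all times $s\ge t_0/2$, and $e^{-\nu s/4}\le\ep^2$ at those times. By Proposition \ref{finite},
\begin{equation}\label{start}
\|u^\ep(\cdot,t)-u(\cdot,t)-\ep\mu t\|\le C\ell,\qquad0\le t\le t_0 .
\end{equation}

\begin{proposition}[Upper estimate]\label{upper}
For $t_0\le t\le1/\ep$, we have $u^\ep\le u+\ep\mu t+C\ell$.
\end{proposition}

\begin{proof}
Let $\theta=K\ep$ with $K\ge1$, and put
\[
Z=(1+\theta)u-\theta f+\ep\chi+\ep\mu t .
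\]
Suppose that a smooth function $\Psi$ touches $Z$ from below at $(x,s)$, where $t_0<s\le1/\ep$. Being semiconcave, $u$ is differentiable at this point and satisfies its equation there. For $p=(1+\theta)Du-\theta Df$, convexity gives $H(x,p)\ge(1+\theta)H(x,Du)+\theta\kappa d^2$. Therefore
\[
\cN[\Psi]\ge\theta\kappa d^2+\ep\big(\mu+H_p(x,p)\cdot D\chi-\Delta\Psi\big).
\]
If $x\notin U$, the bracket is at least $-C$ by semiconcavity, and $d$ is bounded below. We fix $K$ so that the right side is then nonnegative. If $x\in U$, Proposition \ref{structure} gives
\[
|p-D\phi|\le C(1/s+\theta),\qquad\Delta\Psi\le\Delta\phi+C(1/s+\theta).
\]
By Lemma \ref{transport} and $\ep\le1/s$, the bracket is at least $-C/s$. Thus $\cN[Z]\ge-C\ep/s$ in the viscosity sense. The claim follows from \eqref{start} and comparison, because $Z=u+\ep\mu t+O(\ep)$.
\end{proof}

\begin{proposition}[Lower estimate]\label{lower}
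For $t_0\le t\le1/\ep$, we have $u^\ep\ge u+\ep\mu t-C\ell$.
\end{proposition}

\begin{proof}
Fix $t$, and let $s\in[t_0,t]$ be the running time.

\smallskip
\textbf{Step 1: the scales.} Set
\[
\omega(s)=\ep+\min\{s-t_0,\,t-s\},\qquad b(s)=\ep/\omega(s).
\]
Since $\omega\le s\le1/\ep$,
\begin{equation}\label{b}
\ep^2\le\ep/s\le b,\qquad\int_{t_0}^tb\,ds\le C\ell .
\end{equation}
Choose a smooth cutoff $0\le\zeta\le1$, compactly supported in $U$ and equal to $1$ near $\cA$. Define
\[
\tau^2=\ep\omega,\quad\eta_1^2=\ep\min\{\omega,1/s\},\quad\eta_2^2=\ep\min\{\omega,1\},\quad\eta=\zeta\eta_1+(1-\zeta)\eta_2 .
\]
Then $\tau\le1$, $\ep\le\eta_1\le\eta\le\eta_2\le\sqrt\ep$ and $|D\eta|+|\Delta\eta|\le C\sqrt\ep$. Direct computation shows that each of
\begin{equation}\label{list}
\eta_1^2,\quad\dot\eta_1^2,\quad\dot\eta_2^2,\quad\dot\tau^2,\quad\frac{\ep^2}{\tau^2},\quad\frac{\ep^2}{s^2\eta_1^2}
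\end{equation}
is at most $b$, and that $\ep^2/\eta_2^2\le b+\ep$. As $d$ is bounded below wherever $\zeta$ is not locally equal to $1$, we have $\cR\le C(b+\ep d^2)$.

Let $W$ be the regularization of $u$ with these scales. At $s=t_0$ and $s=t$ all the scales equal $\ep$, so $|W-u|\le C\ep$ at these two times. Outside $\supp\zeta$, \eqref{crude} gives
\begin{equation}\label{outer}
\cN[W]\le C(b+\ep d^2).
\end{equation}

\textbf{Step 2: the Laplacian on $\supp\zeta$.} Fix $x_0\in\supp\zeta$. The averages at $(x_0,s)$ involve only points of $U\times[s-1,s+1]$. Write $E=-u_t$, let $\beta=\partial_EF(x_0,0)$, a constant vector, and put
\[
G=Du-D\phi-\beta E,\qquad\Gamma(x,E)=F(x,E)-F(x,0)-\beta E .
\]
By Proposition \ref{structure}(i), $|E|\le C/s$ and $G=\Gamma(x,E)+O(\ep^2)$ a.e. in this region. For such values of $E$, both $D_x\Gamma(x,E)$ and $\partial_E\Gamma(x_0,E)$ are $O(1/s)$. On the support of the average we therefore have
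\[
|G-\Gamma(x_0,\av E)|\le\frac Cs\big(\eta+|E-\av E|\big)+C\ep^2 .
\]
By \eqref{vart}, $\Var(G)^{1/2}\le C(\eta+\sqrt V)/s+C\ep^2$. Since $D\av E=-\partial_t\av{Du}$,
\[
\Delta\hat u=\av{\Delta\phi}-\beta\cdot\partial_t\av{Du}+\dv\av G .
\]
Apply \eqref{ker} to the last two terms. Note that $\av{\Delta\phi}=\Delta\phi+O(\eta^2)$, and that $\eta^2$ and $\ep^2/\eta$ are at most $\ep\le1/s$. We obtain, at $(x_0,s)$,
\[
|\Delta\hat u-\Delta\phi|\le C\sqrt V\Big(\frac1\tau+\frac1{s\eta}\Big)+\frac Cs .
\]
Insert this in \eqref{fine}. Young's inequality and the bounds for \eqref{list} give
\begin{equation}\label{inner}
\cN[W]\le-\ep\Delta\phi+C(b+\ep d^2)\quad\text{on }\supp\zeta .
\end{equation}

\textbf{Step 3: the barrier.} Let $Z=W+\ep\chi+\ep\mu s$. Near $\cA$ we have $DW=\av{Du}=D\phi+O(1/s)$. There
\[
\cN[Z]\le\cN[W]+\ep(\mu+X\cdot D\chi)+Cb=\cN[W]+\ep\Delta\phi+Cb .
\]
Away from $\cA$, we have $\cN[Z]\le\cN[W]+C\ep$ and $\ep\le C\ep d^2$. By \eqref{outer} and \eqref{inner}, $\cN[Z]\le C(b+\ep d^2)$ on all of $\T^n$.

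Now $\cN[f]\le-\kappa d^2+C\ep$. Take $\theta=K\ep$ with $K$ large. The convexity of $\cN$ and \eqref{b} give
\[
\cN[(1-\theta)Z+\theta f]\le Cb .
\]
This barrier equals $u+\ep\mu s+O(\ep)$ at $s=t_0$ and at $s=t$. The claim follows from \eqref{start}, \eqref{b} and comparison.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
If the orbit is periodic, let $T_\ep=1/\ep$. If it is an equilibrium, let $T_\ep$ be a large multiple of $|\log\ep|$. In both cases
\begin{equation}\label{mid}
\|u^\ep(\cdot,t)+c_\ep t-u(\cdot,t)\|\le C\ell,\qquad0\le t\le T_\ep .
\end{equation}
For an equilibrium, this follows from Proposition \ref{finite} and $|c_\ep|\le C\ep$. For a periodic orbit, it follows from \eqref{start}, Propositions \ref{upper} and \ref{lower}, and the bound $|c_\ep+\ep\mu_1|\le C\ep\ell$ of Theorem \ref{T1}.

Write $u_\infty=v+a$ with $a\in\R$. By Theorem \ref{known}(b) and (c),
\begin{equation}\label{late}
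\|u(\cdot,t)-v-a\|\le C\ep,\qquad t\ge T_\ep .
\end{equation}
Combining \eqref{mid}, \eqref{late} and Theorem \ref{T1}, we find that
\[
\|u^\ep(\cdot,t)+c_\ep t-v^\ep-a\|\le C\ell
\]
at $t=T_\ep$. By comparison with the solution $v^\ep+a-c_\ep t$, this bound persists for all later times. Using \eqref{late} and Theorem \ref{T1} once more, we obtain \eqref{mid} for $t\ge T_\ep$.\qed

\section{Optimality of the Rates}\label{S6}

\begin{proof}[Proof of Theorem \ref{T3}\,{\rm(i)}]
The logarithm comes from the prefactor of the heat kernel, as in the finite-horizon examples of \cite{QSTY,CD}. Let $\gamma$ parametrize $\cA$ as an orbit, with $\gamma(0)=x_1$, and take
\[
u_0=f+\operatorname{dist}(\cdot,x_1).
\]
Using $\gamma$ as a competitor gives $u(\gamma(1),1)\le f(\gamma(1))$.

Let $Y=H_p(x,Df)$ and $g=u^\ep-f+\ep t\|\Delta f\|$. Since $H(x,Df+p)\le Y\cdot p+\frac\Lambda2|p|^2$, the function $z=\exp(-\Lambda g/(2\ep))$ satisfies
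\[
z_t+Y\cdot Dz\le\ep\Delta z,\qquad\int_{\T^n}z(x,0)\,dx\le C\ep^n .
\]
As $\dv Y$ is bounded, $\int z(x,t)\,dx\le C\ep^n$ for $t\le1$. Now $\dot\gamma=Y(\gamma)$. Hence $\tilde z(y,t)=z(\gamma(t)+\sqrt\ep\,y,t)$ is a nonnegative subsolution, on $\{|y|<1\}\times(0,1]$, of a heat equation with a drift that is bounded independently of $\ep$. The local maximum principle \cite{Li} gives
\[
z(\gamma(1),1)\le C\int_0^1\!\!\int_{|y|<1}\tilde z\,dy\,dt\le C\ep^{n/2}.
\]
Thus $g(\gamma(1),1)\ge\frac n\Lambda\ell-C\ep$. Since $|c_\ep|\le C\ep$, the difference $u^\ep+c_\ep t-u$ is at least $\frac n\Lambda\ell-C\ep$ at $(\gamma(1),1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\,{\rm(ii)}]
Choose an even function $k$ on $\T^1$ that is smooth and positive away from $0$ and $\frac12$, with $k=|x|$ near $0$ and $k=2|x-\frac12|$ near $\frac12$. Let
\[
H(x,p)=\tfrac12\big(p^2-k(x)^2\big).
\]
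Then $H$ is smooth and $c_H=0$. The Aubry set consists of hyperbolic equilibria over $x_1=0$ and $x_2=\frac12$, with $\mu_1=1$ and $\mu_2=2$. On $[0,\frac12]$ we have $v'=k$. There the function $q=(v^\ep-v)'$ satisfies
\[
kq+\tfrac12q^2=c_\ep+\ep k'+\ep q' .
\]
By Lemma \ref{apriori}, $|q|\le C\sqrt\ep$ within distance $\sqrt\ep$ of $0$ and $\frac12$. Divide the equation by $k$, integrate over $I=[\sqrt\ep,\frac12-\sqrt\ep]$, and integrate the last term by parts. The boundary terms and $\ep\int_Ik'/k$ are $O(\ep)$. Hence
\[
\int_Iq\le c_\ep\int_I\frac1k+\int_I\Big(\frac{\ep qk'}{k^2}-\frac{q^2}{2k}\Big)+C\ep
\le c_\ep\int_I\frac1k+\frac{\ep^2}2\int_I\frac{(k')^2}{k^3}+C\ep .
\]
The middle term on the right is $O(\ep)$, and $\int_Ik^{-1}=\frac34|\log\ep|+O(1)$. By Theorem \ref{T1}, $c_\ep=-\ep+O(\ep\ell)$. The rest of $[0,\frac12]$ contributes $O(\ep)$ to $\int q$. Therefore
\[
v^\ep(\tfrac12)-v(\tfrac12)\le-\tfrac34\,\ep|\log\ep|+C\ep .\qedhere
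\]
\end{proof}

\end{document}
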